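# A sharp criterion for bifurcation from the essential spectrum with an arbitrary asymptotically constant coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+\lambda u=q\,g(u)$ in $\mathbb R^N$, $N\ge1$, where $q$ is bounded and tends to a positive constant at infinity. We impose no sign condition, symmetry or rate of convergence on $q$. The nonlinearity $g$ is merely continuous, is prescribed only near $0$, and lies in a class containing all continuous regularly varying functions of index greater than $1$. We prove that $\lambda=0$ is a bifurcation point in $H^1$ if and only if $\limsup_{s\to0^+}g(s)/s^{1+4/N}=\infty$.

## 1. Introduction

Let $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise. Consider
$$-\Delta u+\lambda u=q(x,u)\,g(u),\qquad u\in H^1(\mathbb R^N),\quad 0<u\le s_1. \tag{1}$$
The main case is $q=q(x)$. We call $0$ a *bifurcation point* if (1) has solutions $(\lambda_n,u_n)$ with $\lambda_n\to0$ and $\|u_n\|_{H^1}\to0$. Stuart [St1] asked what happens when $q$ is not radial and does not tend to zero at infinity.

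### Previous results

Suppose that $q(x)\to q_\infty>0$. The best results known to us need additional information on $q-q_\infty$.

* **A one-sided condition.** Zhu and Zhou [ZZ] proved bifurcation for general nonlinearities under global growth assumptions and a condition which here reads $q\ge q_\infty$. See also Stuart [St2] for sums of powers. Zhang, Zhong and Zhou [ZZZ, Theorem 1.1] assume only that $g$ is continuous and positive near $0$, with $g(s)\sim As^{1+\sigma}$ and $0<\sigma<4/N$. They also require $q\ge q_\infty$.
* **Prescribed asymptotics.** Badiale and Pomponio [BP], extending Ambrosetti and Badiale [AB], treat a pure power plus a localized higher-order term. They obtain solutions for all small $\lambda$ if either $q-q_\infty$ is integrable with nonzero integral, or $q-q_\infty\sim c|x|^{-\beta}$ with $c\ne0$ and $0<\beta<N$.
* **Exponential bounds.** For pure powers and fixed $\lambda$, Bahri and Li [BLi] and Bahri and Lions [BL] obtain positive solutions under exponentially decaying lower bounds on $q-q_\infty$.

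### New results

We make two assumptions.

**(Q)** The function $q:\mathbb R^N\times[0,s_1]\to\mathbb R$ is bounded and Carathéodory. For some $q_\infty>0$, the function $\omega(x)=\sup_s|q(x,s)-q_\infty|$ satisfies $\int_{B_1(y)}\omega\to0$ as $|y|\to\infty$.

**(G)** We have $g\in C([0,s_1])$ and $g(s)/\gamma(s)\to1$ as $s\to0^+$. Here $\gamma>0$ is a function such that $\gamma(s)/s^p$ is nondecreasing and $\gamma(s)/s^{\bar p}$ is nonincreasing, for some $1<p\le\bar p<\infty$.

Every bounded measurable $q(x)$ with a positive limit at infinity satisfies (Q). In (G) there is no upper restriction on $\bar p$.

**Theorem A.** *Assume (Q) and (G). Then $0$ is a bifurcation point for (1) if and only if*
$$\limsup_{s\to0^+}\frac{g(s)}{s^{1+4/N}}=\infty. \tag{2}$$
*If (2) holds, there are solutions with $\lambda_n\to0^+$ and $u_n\to0$ in $H^1\cap L^\infty$.*

**Theorem B.** *Assume (Q). Let $g\in C([0,s_1])$ be positive on $(0,s_1]$. Suppose that $g(ts)/g(s)\to t^\alpha$ as $s\to0^+$ for every $t>0$, where $1<\alpha<2^*-1$. Let $\Phi$ be the positive radial $H^1$ solution of $-\Delta\Phi+\Phi=\Phi^\alpha$, which is unique by [K]. For small $\lambda>0$, choose $s_\lambda>0$ with $q_\infty g(s_\lambda)=\lambda s_\lambda$.*

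*Then for every small $\lambda>0$ there are a solution $(\lambda',u_\lambda)$ of (1) and a point $x_\lambda$ such that, as $\lambda\to0$,*
$$\lambda'/\lambda\to1,\qquad s_\lambda^{-1}u_\lambda\big(x_\lambda+\cdot/\sqrt\lambda\big)\to\Phi\quad\text{in }H^1\cap L^\infty .$$
*One can take $\lambda'=\lambda$ if $N\ne2$, or if $g$ is locally Lipschitz with $|sg'(s)|\le Cg(s)$ near $0$.*

Theorem A contains [ZZZ, Theorem 1.1]. It removes the condition $q\ge q_\infty$ without replacing it, enlarges the class of nonlinearities, and gives a necessary and sufficient condition. Theorem B contains [BP, Theorems 1.1 and 1.2].

For example, Theorem A applies to the sign-changing coefficient
$$q(x)=1+\frac{3\sin x_1-1}{\log(2+|x|)}.$$
It gives bifurcation for $g(s)=s^{1+4/N}\log(1/s)$. It also does so for $g(s)=s^{1+(4+\sin\log\log(1/s))/N}$, for which the quotient in (2) has lower limit $0$.

Condition (Q) cannot be replaced by uniform closeness to a constant. If $q=1+\epsilon\tanh x_1$ and $g>0$, multiplying (1) by $\partial_1u$ gives $\int\partial_1q\,\big(\int_0^ug\big)dx=0$, so there is no solution.

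We do not claim $\lambda'=\lambda$ for merely continuous $g$ when $N=2$. Also, when $q\ge q_\infty$, the theorem of [ZZ] covers some nonlinearities outside (G).

### Method

For a pure power one could use a Lyapunov–Schmidt reduction, as in [AB, AGP, BP]. Under (G) the energy is only $C^1$, so that reduction is unavailable. Linking arguments such as [BLi, BL] need uniqueness for the problem at infinity, and the small-$\lambda$ uniqueness theorem of [JZZ] assumes power asymptotics for $g'$.

We instead compare radial solutions through their inverse functions, a device of Peletier and Serrin [PS]. The nonlinearity cancels from the equation for the difference. For $N\neq2$ this gives local uniqueness near a suitably chosen frequency. For $N=2$ it shows that the solutions form a set in the (mass, frequency) plane which can be cut at one point. We then use a generating function for a curve crossing that set. A flow near the ground states, in the spirit of Byeon and Jeanjean [BJ], completes the proof.

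## 2. Reduction to a perturbation problem

Absorbing a constant into $g$, we assume $q_\infty=1$. Write $\|\cdot\|$ for the $H^1$ norm and its dual norm.

Let $1<p\le\kappa<2^*-1$, let $\bar p\ge p$, and put $b(t)=t_+^p+t_+^\kappa$. Consider continuous functions $h,h_n$ vanishing on $(-\infty,0]$, and Carathéodory functions $q_n$, with the following properties.

* **(H1)** On $(0,\infty)$ we have $0<h\le b$, the function $h(t)/t^p$ is nondecreasing, and $h(t)/t^{\bar p}$ is nonincreasing.
* **(H2)** We have $0\le h_n\le2b$, and $h_n/h\to1$ uniformly on $[\epsilon,\infty)$ for each $\epsilon>0$.
* **(H3)** We have $|q_n(x,t)-1|\le\omega_n(x)\le C$ and $\sup_y\int_{B_1(y)}\omega_n\to0$ as $n\to\infty$. For each fixed $n$, $\int_{B_1(y)}\omega_n\to0$ as $|y|\to\infty$.

By (H1), $h$ is locally Lipschitz and $ph\le th'\le\bar ph$ almost everywhere. We allow the index $n=\infty$, with $h_\infty=h$ and $q_\infty=1$. We study
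$$-\Delta u+\ell u=q_n(x,u)h_n(u) \tag{$P_n$}$$
and its autonomous version
$$-\Delta u+\ell u=h_n(u). \tag{$A_n$}$$
Define
$$M(u)=\tfrac12\int u^2,\qquad E_n(u)=\int\Big(\tfrac12|\nabla u|^2-\int_0^uq_n(x,t)h_n(t)\,dt\Big)dx,$$
and let $E_n^a$ be $E_n$ with $q_n$ replaced by $1$. Then
$$E_n'\to E_\infty'\quad\text{and}\quad (E_n^a)'\to E'_\infty\quad\text{uniformly on bounded sets}. \tag{3}$$
Indeed, (H2) gives $|h_n-h|\le o(1)(t+t^\kappa)$. Also, (H3) and the Hölder and Sobolev inequalities on unit cubes give $\int\omega_n|u|^r\le o(1)\|u\|^r$ for $2\le r<2^*$.

We use the following standard facts. They follow from testing with $u_-$, the subcritical bootstrap, Harnack's inequality, gradient estimates and comparison.

**(R)** Let $\ell$ stay in a compact subset of $(0,\infty)$, and let $u\neq0$ solve $(P_n)$ or $(A_n)$ with $\|u\|$ bounded. Then $u\in C^1$, $0<u\le C$ and $|\nabla u|\le Cu$, with $C$ independent of $n$. Moreover $u$ decays exponentially. In particular, $H^1$ convergence of such solutions implies uniform convergence.

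Put $I_\ell=E_\infty+\ell M$ and
$$m(\ell)=\inf\{I_\ell(u):u\ne0,\ I_\ell'(u)u=0\}=\inf_{u_+\neq0}\ \max_{t>0}I_\ell(tu).$$
Under (H1), the Nehari method [SW] shows that $m(\ell)$ is attained by a positive solution of $(A_\infty)$, called a *ground state*.

Call $\ell_0>0$ **good** if, for some $C$ and all small $\tau$,
$$m(\ell_0+\tau)+m(\ell_0-\tau)-2m(\ell_0)\ge-C\tau^2. \tag{4}$$
Good values exist. For $c\ge1$ we have $I_{c^{p-1}\ell}(cu)\le c^{p+1}I_\ell(u)$. Hence $m(\ell)\le m(c^{p-1}\ell)\le c^{p+1}m(\ell)$, so $m$ is continuous. For large $C$, the function $m(\ell)+C(\ell-1)^2$ has an interior minimum on $[\frac12,\frac32]$, and a minimum point is good.

We say that we are in the **regular case** if $N\ne2$, or if the $h_n$ are uniformly Lipschitz on bounded intervals.

**Proposition 1.** *Assume (H1)–(H3). Let $\ell_0$ be good and let $U$ be a ground state at $\ell_0$. For large $n$, problem $(P_n)$ has a positive solution $(\ell_n,\hat u_n)$ such that $\ell_n\to\ell_0$ and suitable translates of $\hat u_n$ converge to $U$ in $H^1\cap L^\infty$. In the regular case one can take $\ell_n=\ell_0$.*

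We prove this in Sections 3–7. First we deduce the theorems.

### Rescaling

Assume (Q) and (G). Suppose that $s_n\to0$ and that $\tilde h_n(t)=g(s_nt)/g(s_n)$ converges locally uniformly to a function $h$ satisfying (H1). By (G), $0\le\tilde h_n\le2t^p$ on $[0,1]$ for large $n$.

Choose $R_n\to\infty$ so slowly that $s_nR_n\le s_1$ and $\sup_{[1,R_n]}|\tilde h_n/h-1|\to0$. Let $h_n=\tilde h_n$ on $[0,R_n]$, and extend it continuously by a constant multiple of $h$ on $[R_n,\infty)$. Put
$$\varepsilon_n^2=g(s_n)/s_n\to0,\qquad q_n(x,t)=q\big(x/\varepsilon_n,\min\{s_nt_+,s_1\}\big).$$
Then (H2) holds. So does (H3), because the averages of $\omega$ over large balls tend to $0$ uniformly in the centre.

The solutions in Proposition 1 are uniformly bounded. Therefore, for large $n$, the function $u_n(x)=s_n\hat u_n(\varepsilon_nx)$ solves (1) with $\lambda=\ell_n\varepsilon_n^2$, and
$$\|u_n\|_\infty\le Cs_n,\qquad \|u_n\|^2\le Cs_n^2\varepsilon_n^{-N}=C\Big(\frac{g(s_n)}{s_n^{1+4/N}}\Big)^{-N/2}. \tag{5}$$

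### Proof of Theorem A

Assume (2). Let $s_n$ maximize $\gamma(s)/s^{1+4/N}$ on $[s_1/n,s_1]$. The maxima tend to infinity, so $s_n\to0$.

The functions $\gamma(s_nt)/\gamma(s_n)$ are uniformly Lipschitz on bounded intervals. They are at most $t^p$ for $t\le1$, and at most $t^{1+4/N}$ for $1\le t\le s_1/s_n$. A subsequence therefore converges to a function $h$ satisfying (H1) with $\kappa=1+4/N$. The $\tilde h_n$ have the same limit. Proposition 1 and (5) give bifurcation.

If (2) fails, then $|g(s)|\le Cs^{1+4/N}$ on $[0,s_1]$. For a solution with $\lambda\ge0$, the Gagliardo–Nirenberg inequality gives
$$\|\nabla u\|_2^2\le C\int u^{2+4/N}\le C\|u\|_2^{4/N}\|\nabla u\|_2^2 .$$
Thus $\|u\|_2\ge c>0$.

There is no solution with $\lambda<0$. Such a solution would tend to $0$ at infinity, and so would satisfy $-\Delta u\ge\frac12|\lambda|u>0$ outside a ball. This is impossible because the first Dirichlet eigenvalue of large balls tends to $0$. ∎

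### Proof of Theorem B

By Karamata's representation and uniform convergence theorems [BGT, §§1.2–1.3], (G) holds for any $1<p<\alpha<\bar p$, and $g(st)/g(s)\to t^\alpha$ locally uniformly.

For $h=t_+^\alpha$, the function $m$ is a constant multiple of a power of $\ell$, so $\ell_0=1$ is good. If $|sg'|\le Cg$, the $h_n$ are uniformly Lipschitz on bounded intervals.

Given any sequence $\lambda_n\to0^+$, apply the rescaling with $s_n=s_{\lambda_n}$, so that $\varepsilon_n^2=\lambda_n$. Since the sequence is arbitrary, Proposition 1 gives the theorem. ∎

From now on $\ell_0$ and $U$ are as in Proposition 1. We write $I=I_{\ell_0}$ and $m_0=m(\ell_0)$.

## 3. Symmetry of autonomous solutions

Since $h_n$ need not be Lipschitz, we use Brock's continuous Steiner symmetrization $u\mapsto u^t$, $t\ge0$, in a given direction. It acts on nonnegative functions whose positive superlevel sets have finite measure. The following properties are due to Brock [Br]; they are also collected in [CWZ, §2].

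* **(B1)** It preserves distribution functions and order, and fixes radially nonincreasing functions. It commutes with composition by bounded continuous nondecreasing functions vanishing at $0$.
* **(B2)** If $u$ is $L$-Lipschitz and supported in $B_R$, then so is $u^t$. Moreover $|u^t-u|\le LRt$ and $\|\nabla u^t\|_2\le\|\nabla u\|_2$.
* **(B3)** [Br, Theorems 6.1 and 6.2] Let $N\ge2$. Suppose in addition that $u$ is $C^1$ on $\Omega=\{0<u<\max u\}$, and that $\|\nabla u\|_2^2-\|\nabla u^t\|_2^2=o(t)$ in every direction. Then $\{x\in\Omega:\nabla u\ne0\}$ is a disjoint union of annuli $\{r_k<|x-z_k|<R_k\}$ with $r_k\ge0$. On each annulus, $u$ is radial about $z_k$ with negative radial derivative. In the closed inner ball, $u$ is at least its value on the inner sphere.

**Lemma 2.** *Let $n\le\infty$ be large and let $\ell$ be close to $\ell_0$. Every nonzero $H^1$ solution of $(A_n)$ is, after translation, radial with $u'(r)<0$ for $r>0$. If $N=1$, it is unique up to translation.*

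*Proof.* In this proof put $f(s)=h_n(s)-\ell s$ and $F(s)=\int_0^sf$. Fix $t_*$ slightly larger than the unique positive zero of $h(s)-\ell_0s$. By (H1) and (H2),
$$F<0\ \text{ on }(0,t_*],\qquad f>0\ \text{ on }[t_*,\infty). \tag{6}$$

If $N=1$, then $\frac12u'^2+F(u)=0$. At a critical point, $u$ equals the unique positive zero of $F$, and $u''<0$. So there is exactly one critical point, and quadrature determines $u$ on each side of it.

Let $N\ge2$ and $a=\max u$. Write $u=\sum_{j\ge1}u_j$, where
$$u_j=\min\{(u-2^{-j}a)_+,\,2^{-j}a\}.$$
By (R), $u_j$ is $C2^{-j}$-Lipschitz and supported in $B_{Cj}$. Hence (B1) and (B2) give $u^t\in H^1$, $|u^t-u|\le Ct$ and $u^t\le Ce^{-c|x|}$. Since $\int F(u^t)=\int F(u)$, dominated convergence yields
$$\tfrac12\int\big(|\nabla u^t|^2-|\nabla u|^2\big)\ge\int f(u)(u^t-u)=-\int\big[F(u^t)-F(u)-f(u)(u^t-u)\big]=o(t).$$
The left side is the sum of the corresponding nonpositive terms for the $u_j$. So (B3) applies to $(u-\epsilon)_+$ for each $\epsilon=2^{-j}a$.

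On the inner sphere of each resulting annulus we have $\nabla u=0$, and the radial equation gives $f(u)\ge0$ there. Since $f(s)<0$ for small $s>0$, all inner balls lie in one ball $B_\rho$, independent of $\epsilon$.

An annulus meeting $\{|x|>4\rho\}$ contains $\partial B_{2\rho}$, so there is at most one such annulus. Also, $u$ is not constant outside any ball. Letting $\epsilon\to0$ and translating, we find $r_0\ge0$ such that $u$ is radial with $u'<0$ for $r>r_0$, while $u'(r_0)=0$ and $u\ge u(r_0)$ in $B_{r_0}$.

The function $\frac12u'^2+F(u)$ is nonincreasing on $(r_0,\infty)$ and tends to $0$. Therefore
$$\tfrac12u'^2+F(u)\ge0. \tag{7}$$
By (6), $u(r_0)>t_*$. If $r_0>0$, then $0<\int_{B_{r_0}}f(u)=-\int_{\partial B_{r_0}}u'=0$, which is absurd. So $r_0=0$. ∎

We translate $U$ so that it is radial. Henceforth
$$f(s)=h(s)-\ell_0s,\qquad a=U(0),\qquad \phi_0=f(a)/N=-U''(0)>0.$$

## 4. The linearized equation

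In this section $N\ge2$. Since $U'<0$, the function $h'(U)$ is defined almost everywhere. It is bounded and decays exponentially. Let $L=-\Delta-f'(U)$.

Up to a factor, the radial equation $LV=0$ on $(0,\infty)$ has exactly one nonzero solution $V$ tending to $0$ at infinity. Both $V$ and $V'$ decay exponentially. At the origin there are two possibilities. Either $V$ is bounded, and then $V\in H^1$ and $LV=0$ in $\mathbb R^N$, or $r^{N-1}V'$ has a finite nonzero limit.

In either case Green's formula gives
$$\int V\,L\psi=0 \tag{8}$$
for radial $\psi\in W^{2,\infty}_{\rm loc}(0,\infty)$ such that $\psi,\psi',L\psi$ are bounded and decay exponentially, and $\psi=O(r^2)$, $\psi'=O(r)$ at $0$.

**Lemma 3.** *We have $\int UV\ne0$, and $V$ is unbounded at the origin.*

The sign-change argument in Step 2 adapts the one used for pure powers in [CGNT].

*Proof.* **Step 1: a second-order inequality.** First,
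$$\langle LU,U\rangle\le(1-p)\int h(U)U<0.$$
Fix $\varphi\in H^1$ and $c\in\{0,1\}$, and put $u_\tau=U+\tau\varphi$. The maximum point $t_\tau$ of $t\mapsto I_{\ell_0+c\tau}(tu_\tau)$ solves
$$\|\nabla u_\tau\|_2^2+(\ell_0+c\tau)\|u_\tau\|_2^2=t^{-1}\int h(tu_\tau)u_\tau .$$
At $t=1$ the two sides agree up to $O(\tau)$, and the right side divided by $t^{p-1}$ is nondecreasing. Hence $t_\tau=1+O(\tau)$.

By dominated convergence, $I$ has a second-order expansion at $U$ on $\operatorname{span}\{U,\varphi\}$, with Hessian $L$. Evaluating at $t_\tau u_\tau$ gives
$$m(\ell_0+c\tau)\le m_0+c\tau M(U)+\tau^2\max_{\psi\in\varphi+\mathbb RU}\Big(\tfrac12\langle L\psi,\psi\rangle+c\int U\psi\Big)+o(\tau^2). \tag{9}$$
With $c=0$, this shows that $L$ is nonnegative on the hyperplane $Y=\{\varphi:\langle LU,\varphi\rangle=0\}$.

**Step 2: $\int UV\neq0$.** Suppose $V$ has two zeros $0<r_1<r_2$. The form of $L$ vanishes on the span of $V\mathbf 1_{(r_1,r_2)}$ and $V\mathbf 1_{(r_2,\infty)}$, and this span contains some nonzero $\varphi\in Y$. By the Cauchy–Schwarz inequality, $L\varphi$ annihilates $Y$. It also annihilates $U$, so $L\varphi=0$. Since $\varphi$ is radial and vanishes near $0$, ODE uniqueness gives $\varphi=0$, a contradiction.

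If $V$ has no zero, then $\int UV\neq0$. Otherwise $V$ changes sign at its only zero $r_1$. Since $L(rU')=2f(U)$, formula (8) gives $\int f(U)V=0$. Put $c_1=f(U(r_1))/U(r_1)$. As $f(s)/s$ is strictly increasing, $(f(U)-c_1U)V$ has one strict sign for $r\ne r_1$. Its integral is $-c_1\int UV$, so $\int UV\neq0$.

**Step 3: $V$ is unbounded.** Otherwise $V\in\ker L$. Use (9) with $c=1$ and $\varphi=kV$, and add the inequalities for $\tau$ and $-\tau$. With (4), this gives $k\int UV\ge-C$ for every $k\in\mathbb R$, with $C$ independent of $k$. This contradicts Step 2. ∎

## 5. Comparing nearby radial solutions

For $n\le\infty$ and $\delta_0>0$, set
$$K_n=\{(u,\ell):\ u\text{ is a radial solution of }(A_n),\ \|u-U\|\le\delta_0,\ |\ell-\ell_0|\le\delta_0\}.$$

**Lemma 4.** *If $\delta_0$ is small and $n\le\infty$ is large, two elements $(u_1,\ell_1),(u_2,\ell_2)$ of $K_n$ coincide in each of the following situations:*

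* *(a) $N\ge2$ and $u_1(0)=u_2(0)$;*
* *(b) $N=2$, $\ell_1=\ell_2$ and $M(u_1)=M(u_2)$;*
* *(c) $\ell_1=\ell_2$, and either $n=\infty$ or we are in the regular case.*

*Proof.* Lemma 2 covers $N=1$, so let $N\ge2$. Suppose one assertion fails. Then there is a sequence of pairs of distinct solutions in that situation, with $n\to\infty$ (possibly $n=\infty$), $u_i\to U$ and $\ell_i\to\ell_0$. We suppress the sequence index.

By (R), $u_i\to U$ uniformly. Hence, uniformly in $r$,
$$-\frac{u_i'(r)}r=\int_0^1\big(h_n(u_i)-\ell_iu_i\big)(rt)\,t^{N-1}dt\ \longrightarrow\ -\frac{U'(r)}r . \tag{10}$$

**Step 1: the equation for the difference.** Put $a_i=u_i(0)$, labelled so that $a_1\ge a_2$. Let $r_i(s)$ be the inverse of $u_i$, and let $w_i(s)=-u_i'(r_i(s))$. Define $r(s)$ and $w(s)$ in the same way from $U$. The radial equation becomes
$$r_i'=-1/w_i,\qquad (w_i^2/2)'=(N-1)w_i/r_i-h_n(s)+\ell_is.$$
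Set $z=r_1-r_2$, $e=(w_1^2-w_2^2)/2$ and $\sigma=\ell_1-\ell_2$. On subtracting, $h_n$ cancels:
$$z'=\frac{2e}{w_1w_2(w_1+w_2)},\qquad e'=(N-1)\Big(\frac{2e}{r_1(w_1+w_2)}-\frac{w_2z}{r_1r_2}\Big)+\sigma s. \tag{11}$$
We regard (11) as a linear system for $(z,e,\sigma)$. Its coefficients converge locally uniformly on $(0,a)$.

Put $\eta=|z(a/2)|+|e(a/2)|+|\sigma|$, which is positive because the two solutions are distinct. Along a subsequence, $(z,e,\sigma)/\eta$ converges locally uniformly to a nonzero solution $(\bar z,\bar e,\bar\sigma)$ of
$$\bar z'=\bar e/w^3,\qquad \bar e'=(N-1)\Big(\frac{\bar e}{rw}-\frac{w\bar z}{r^2}\Big)+\bar\sigma s.$$
Define $v(r)=-U'(r)\bar z(U(r))$. Differentiating, and using the radial identity $L(U')=-(N-1)U'/r^2$, we obtain
$$\bar e(U)=U'v'-U''v,\qquad Lv=-\bar\sigma U\quad\text{for }r>0. \tag{12}$$

**Step 2: small $s$.** By (7) and (R), $cs\le w_i\le Cs$ for small $s$, uniformly along the sequence. In particular $r_i(s)\le C(1+|\log s|)$.

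Given a large $R$, fix $s_0$ so small that eventually $r_i\ge R$ on $(0,s_0]$. With $\tau=\log(s_0/s)$ and $y=e/s^2$, system (11) reads
$$z_\tau=O(1)y,\qquad y_\tau=(2+O(R^{-1}))y+O(R^{-2})z-\sigma.$$
The function $y$ is bounded, and $Z=\sup_{\tau\ge0}\exp(-\tau/2)|z|$ is finite. Integrating the second equation from infinity gives
$$|y|\le C(R^{-2}Z+|\sigma|)\exp(\tau/2).$$
The first equation then gives $Z\le|z(s_0)|+C(R^{-2}Z+|\sigma|)$. For large $R$ we conclude that
$$|z(s)|\le C\eta s^{-1/2},\qquad |e(s)|\le C\eta s^{3/2}\qquad(0<s\le s_0). \tag{13}$$
Thus $v$ and $v'$ decay exponentially. If $\sigma=0$, then $v$ is a nonzero multiple of $V$.

**Step 3: $s$ near the maximum.** Put
$$\rho_i=r_i^2/2,\quad \phi_i=w_i/r_i,\quad D=\rho_1-\rho_2,\quad x=\tfrac12(a_1+a_2)-s,\quad x_0=\tfrac12(a_1-a_2).$$
Then $e=\rho_1\phi_1^2-\rho_2\phi_2^2$, and
$$\frac{d\rho_i}{dx}=\frac1{\phi_i},\qquad \frac{de}{dx}=-(N-1)(\phi_1-\phi_2)-\sigma s,\qquad \phi_1-\phi_2=\frac{e-\phi_1\phi_2D}{\rho_1\phi_1+\rho_2\phi_2}.$$
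Given $\epsilon>0$, use (10) to fix $x_1>0$ such that eventually $|\phi_i(s)-\phi_0|\le\epsilon$ for $a-2x_1\le s\le a_i$. On $(x_0,x_1]$ we then have $\rho_1\phi_1+\rho_2\phi_2=2x(1+O(\epsilon))$. Therefore $X=(X_1,X_2)=(\phi_0^2D,e)$ satisfies
$$x\frac{dX}{dx}=(A+O(\epsilon))X-(0,\sigma sx),\qquad A=\frac12\begin{pmatrix}1&-1\\N-1&1-N\end{pmatrix}. \tag{14}$$

The eigenvalues of $A$ are $0$ and $-(N-2)/2$, and $A$ is nilpotent if $N=2$. Choose an inner product on $\mathbb R^2$ for which $\langle AX,X\rangle\le\frac14|X|^2$, and for which also $|A|\le\frac14$ if $N=2$. Fix $\epsilon$ small.

The limit $\bar X$ of $X/\eta$, as a function of $r$, is
$$\bar X=\big(-\phi_0^2\,rv/U',\ U'v'-U''v\big). \tag{15}$$

**Case (a).** Here $x_0=0$, and $X=O(x)$ as $x\to0$ for each pair. By (14),
$$x\,d|X|/dx\le\tfrac12|X|+C|\sigma|x.$$
Integrating the resulting inequality for $x^{-1/2}|X|$ from $0$ gives $|X|\le C|\sigma|x$. Hence $|\bar X|\le C|\bar\sigma|r^2$ near $r=0$.

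If $\bar\sigma=0$, the limit solution would vanish identically. So $\bar\sigma\ne0$. By (15), $v=O(r^2)$ and $v'=O(r)$. Now (8) and (12) give $\bar\sigma\int UV=0$, contradicting Lemma 3.

**Case (b).** Here $\sigma=0$ and $N=2$. Integrating (14) backwards from $x_1$ gives
$$|X|\le C\eta x^{-1/2}\qquad(x_0<x\le x_1). \tag{16}$$
Since $M(u_i)=2\pi\int_0^{a_i}s\rho_i\,ds$, equality of the masses means
$$0=\int_0^{a_2}sD\,ds+\int_{a_2}^{a_1}s\rho_1\,ds.$$
The last term is at most $2a_1x_0D(a_2)\le C\eta x_0^{1/2}=o(\eta)$. By (13) and (16), the functions $sD/\eta$ are uniformly integrable. Dividing by $\eta$ and passing to the limit gives
$$0=\int_0^as\,r\bar z\,ds=\int_0^\infty Uv\,r\,dr.$$
This contradicts Lemma 3.

**Case (c), $N\ge3$.** By (a) we may assume $x_0>0$. At $x=x_0$ we have $X=\rho_1(\phi_0^2,\phi_1^2)$, so the ratio $\vartheta=X_2/X_1$ equals $1+O(\epsilon)$. While $\frac12\le\vartheta\le\frac32$, equation (14) gives
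$$x\,d\vartheta/dx=\tfrac12(1-\vartheta)(N-1-\vartheta)+O(\epsilon).$$
The right side is positive at $\vartheta=\frac12$ and negative at $\vartheta=\frac32$. So $X$, and hence $\bar X$, stays in the cone $\frac12X_1\le X_2\le\frac32X_1$.

By Lemma 3, however, $v$ is unbounded, so $rv'/v\to2-N$ as $r\to0$. Then (15) gives $\bar X_2/\bar X_1\to N-1\ge2$, a contradiction.

**Case (c), $N=2$.** The nonlinearities in the sequence are now uniformly Lipschitz on bounded intervals. So $d=u_1-u_2$ is a regular radial solution of a linear equation with uniformly bounded potential. On a fixed interval $[0,r_*]$ we therefore have $\frac12|d(0)|\le|d|\le2|d(0)|$.

Since $d(r_2(s))=u_1(r_2(s))-u_1(r_1(s))$, we have $d/\eta\to v$ locally uniformly on $(0,\infty)$. Hence $|v|\le4|v(r_*)|$ on $(0,r_*]$, contradicting Lemma 3. ∎

## 6. Compactness and an auxiliary function

Write $U_y=U(\cdot-y)$.

**Lemma 5.** *The following holds if $\delta_0$ is small, independently of $n$. Fix $n\le\infty$, and suppose that*
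$$\|u_j-U_{y_j}\|\le\delta_0,\qquad \ell_j\to\ell,\qquad |\ell-\ell_0|\le\delta_0,\qquad E_n'(u_j)+\ell_jM'(u_j)\to0.$$
*Then a subsequence of $u_j(\cdot+y_j)$ converges in $H^1$ to some $u$. If $|y_j|\to\infty$, then $u$ solves $(A_n)$ and $E_n(u_j)\to E_n^a(u)$ along that subsequence. The same holds with $E_n^a$ in place of $E_n$.*

*Proof.* Along a subsequence, $u_j(\cdot+y_j)=u+\varrho_j$ with $\varrho_j\rightharpoonup0$ and $\|\varrho_j\|\le2\delta_0$. Testing with $\varrho_j(\cdot-y_j)$ gives
$$c\|\varrho_j\|^2\le C\int\big(b(|u|)+b(|\varrho_j|)\big)|\varrho_j|+o(1)\le C\big(\|\varrho_j\|^{p+1}+\|\varrho_j\|^{\kappa+1}\big)+o(1),$$
with constants independent of $n$. For small $\delta_0$, this forces $\varrho_j\to0$.

If $|y_j|\to\infty$, then $\omega_n(\cdot+y_j)$ is bounded and tends to $0$ in $L^1_{\rm loc}$. This gives the remaining assertions. ∎

Fix $\delta_0$ small enough for Lemmas 2, 4 and 5. Each $K_n$ is compact. By (3) and Lemma 5, any sequence of elements of $K_n$ with $n\to\infty$ has a subsequence converging to an element of $K_\infty$.

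We next construct a replacement for the term $\ell_0M(u)$ in the action. It is needed only outside the regular case. We use the following theorem of Sikorav [Si]; see [Th] for the normalization at infinity.

> Let $\Gamma$ be Hamiltonian isotopic to the zero section of $T^*S^1$, with coordinates $(\mu,\ell)$. Then there is a smooth function $S_0(\mu,\xi)$ on some $S^1\times\mathbb R^k$, equal to a nondegenerate quadratic form in $\xi$ for large $|\xi|$, with the following property. Zero is a regular value of $\partial_\xi S_0$, and $(\mu,\xi)\mapsto(\mu,\partial_\mu S_0)$ maps $\{\partial_\xi S_0=0\}$ diffeomorphically onto $\Gamma$.

This applies to every smooth embedded closed curve that winds once around the cylinder and satisfies $\oint\ell\,d\mu=0$. Indeed, such a curve is isotopic to the zero section. Vertical translations make the isotopy exact, and an exact isotopy is Hamiltonian.

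**Lemma 6.** *Let $N=2$, $0<\epsilon\le\delta_0$ and $\Lambda=[\ell_0-\epsilon,\ell_0+\epsilon]$. For all large $n$ and every $\eta>0$, there is a smooth function $S(\mu,\xi)$ on some $\mathbb R\times\mathbb R^k$, with $\xi=(\xi_+,\xi_-)$, such that:*

* *(S1) For some constant $c$, the function $S-c\mu$ is periodic in $\mu$ and equals $|\xi_+|^2-|\xi_-|^2$ for large $|\xi|$.*
* *(S2) On $\Sigma=\{\partial_\xi S=0\}$ we have $\partial_\mu S\in\operatorname{int}\Lambda$.*
* *(S3) Any two numbers in the set*
$$\mathcal C=\big\{E_n^a(u)+S(M(u),\xi):\ (u,\ell)\in K_n,\ (M(u),\xi)\in\Sigma,\ \partial_\mu S(M(u),\xi)=\ell\big\}$$
*differ by at most $\eta$.*

*Proof.* By Lemma 4(c), $K_\infty$ has at most one element at each of the frequencies $\ell_0\pm\epsilon$. If both exist, their values at the origin differ, by Lemma 4(a). So there is a nonconstant affine function $\Theta_0$ such that
$$\pm\Theta_0(u(0))>0\quad\text{whenever }(u,\ell_0\pm\epsilon)\in K_\infty.$$
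By compactness, the same holds for $K_n$ when $n$ is large. Fix such an $n$.

By Lemma 4(b), the map $(u,\ell)\mapsto(M(u),\ell)$ identifies $K_n\cap\{\ell\in\Lambda\}$ homeomorphically with a compact subset $K$ of the strip $\mathbb R\times\Lambda$. Thus $E_n^a(u)$ and $\Theta=\Theta_0(u(0))$ are continuous functions on $K$.

By Lemma 4(a), $\Theta$ has at most one zero on $K$, and such a zero lies in the open strip. Let $\mathcal D$ be a small closed disc in the open strip centred at that zero. If there is no zero, let $\mathcal D=\emptyset$.

Extend $\Theta$ continuously to the strip so that it is positive on the upper edge, negative on the lower edge, and equal to $\ell-\ell_0$ for large $|\mu|$. Approximate it uniformly by a smooth function that is unchanged for large $|\mu|$, and take a regular level close to $0$. This level set avoids the edges and $K\setminus\operatorname{int}\mathcal D$. It is a one-dimensional manifold with exactly two ends, which are horizontal and at the same height. So it contains an embedded curve running from $\mu=-\infty$ to $\mu=+\infty$.

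If the curve meets $\mathcal D$, replace the part between its first and last points in $\mathcal D$ by a chord. Round the two corners, which do not lie in $K$. The resulting smooth embedded curve $\Gamma$ meets $K$ only along that chord.

Choose a period in $\mu$ so large that one fundamental domain contains both $K$ and the nonhorizontal part of $\Gamma$. Then $\Gamma$ defines a closed curve in a cylinder. Let $c$ be $\oint_\Gamma\ell\,d\mu$ divided by the period. Apply Sikorav's theorem to $\Gamma-(0,c)$, diagonalize the quadratic form, and put $S=S_0+c\mu$. This gives (S1) and (S2).

Along $\Sigma$ we have $dS=\ell\,d\mu$. So $S$ oscillates by at most $(\ell_0+\epsilon)\operatorname{diam}\mathcal D$ over the chord. The oscillation of $E_n^a$ on $K\cap\mathcal D$ also tends to $0$ with $\operatorname{diam}\mathcal D$. A small enough disc gives (S3). ∎

In the regular case we instead take $\Lambda=\{\ell_0\}$, $k=0$ and $S=\ell_0\mu$. Then $\mathcal C$ has at most one element by Lemma 4(c), so (S3) holds for every $\eta$.

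## 7. Proof of Proposition 1

**Step 1: choice of constants.** Put
$$\mathcal T_\delta=\{u:\inf_y\|u-U_y\|\le\delta\},\qquad \beta_j(u)=\int\operatorname{sgn}(x_j)\,u^2\quad(1\le j\le N).$$
For small $\delta$ the infimum is attained. Call $y$ a *centre* of $u$ if $\|u-U_y\|\le3\delta$. Fix $\delta<\min\{\delta_0,\|U\|\}/6$ so small that the following hold.

* **(D1)** If $\|U_y-U_{y'}\|\le7\delta$, then $|y-y'|\le1$.
* **(D2)** If $y$ is a centre of $u$ and $\pm y_j\ge1$, then $\pm\beta_j(u)>0$.
* **(D3)** For large $n\le\infty$, every solution of $(A_n)$ in $\mathcal T_{3\delta}$ with $|\ell-\ell_0|\le\delta_0$ is a translate of an element of $K_n$.

To see (D3), note that such a solution is radial about some point $y'$, by Lemma 2. If $y$ is a centre, reflection through $y'$ gives $\|U_y-U_{2y'-y}\|\le6\delta$. So $|y-y'|\to0$ as $\delta\to0$.

By Lemma 5, (D3) and Lemma 4(c) with $n=\infty$,
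$$\nu(\delta'):=\inf\{\|I'(u)\|:u\in\mathcal T_{3\delta}\setminus\mathcal T_{\delta'}\}>0\qquad(0<\delta'\le\delta).$$
Let $\tau_\pm=1\pm\delta/\|U\|$. Choose $\theta>0$, and then $\delta'\in(0,\delta)$, such that
$$I(\tau_\pm U)\le m_0-2\theta,\qquad 3\theta<\tfrac14\nu(\delta)\delta,\qquad |I-m_0|<\theta\ \text{ on }\mathcal T_{\delta'}. \tag{17}$$

Put $\mathcal G(u,\ell)=E_n'(u)+\ell M'(u)$. Let $\Lambda$ be as in Section 6, with $\epsilon\le\delta$ small. By (3), for all large $n$,
$$\|\mathcal G(u,\ell)-I'(u)\|\le\nu(\delta')/6\quad\text{on }\mathcal T_{3\delta}\times\Lambda. \tag{18}$$

We show that $\mathcal G$ has a zero in $\mathcal T_{3\delta}\times\Lambda$ for all large $n$. Since $\delta$ is arbitrarily small, this and (R) prove the proposition.

Fix a large $n$ and suppose that there is no zero. By Lemma 5, there is $c_*>0$ such that
$$\|\mathcal G(u,\ell)\|\ge c_*\quad\text{if }\ell\in\Lambda\text{ and }u\text{ has a centre in }[-1,1]^N. \tag{19}$$
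Take $S$ from Section 6 with $\eta=c_*\delta/4$, and set
$$J(u,\xi)=E_n(u)+S(M(u),\xi),\qquad \ell=\ell(u,\xi)=\partial_\mu S(M(u),\xi).$$
Then $\partial_uJ=\mathcal G(u,\ell)$.

**Step 2: a flow.** A partition of unity gives a locally Lipschitz map $W:\mathcal T_{3\delta}\times\Lambda\to H^1$ with $\|W\|\le1$ and $\langle\mathcal G,W\rangle\ge\frac12\|\mathcal G\|$.

Choose Lipschitz cutoffs $\psi,\chi:\mathbb R\to[0,1]$ as follows. The function $\psi$ vanishes on $(-\infty,m_0-2\theta]$ and equals $1$ on $[m_0-\theta,\infty)$. The function $\chi$ is supported in $\operatorname{int}\Lambda$ and equals $1$ near the compact set $\partial_\mu S(\Sigma)$. In the regular case we simply take $\chi=1$.

Consider the system
$$\dot u=-\psi(I(u))\,\chi(\ell)\,W(u,\ell),\qquad \dot\xi=-\partial_\xi S(M(u),\xi),$$
where $\dot u=0$ if $\ell\notin\Lambda$. Along this flow,
$$\|\dot u\|\le\psi\chi\le1,\qquad -\dot J\ge\tfrac12\psi\chi\|\mathcal G\|+|\partial_\xi S|^2. \tag{20}$$
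By (18), we have $\langle I',W\rangle\ge\frac14\|I'\|$ outside $\mathcal T_{\delta'}$. Hence
$$-\frac d{dt}I(u)\ge\tfrac14\|I'(u)\|\,\|\dot u\|\quad\text{when }u\notin\mathcal T_{\delta'}. \tag{21}$$

We use the initial data
$$u(0)=\tau U_y,\qquad \xi(0)=(0,\zeta),\qquad \tau\in[\tau_-,\tau_+].$$
Then $u(0)\in\mathcal T_\delta$ and $I(u(0))\le m_0$. By (17) and (21), $I(u(t))\le m_0+\theta$ at all times, and the set $\{I\le m_0-\theta\}$ is forward invariant. Because of $\psi$, either $u$ is constant or $I(u(t))\ge m_0-2\theta$ at all times.

To leave $\mathcal T_{2\delta}$, the trajectory would have to lower $I$ by at least $\nu(\delta)\delta/4>3\theta$. This is impossible, so $u$ stays in $\mathcal T_{2\delta}$. Since $\partial_\xi S$ grows at most linearly, the flow exists for all $t\ge0$.

**Step 3: a long trajectory that passes near the origin.** Fix $T>0$. On the box
$$\tau\in[\tau_-,\tau_+],\qquad |y|_\infty\le R,\qquad |\zeta|_\infty\le R,$$
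consider the continuous map
$$(\tau,y,\zeta)\longmapsto\big(-I'(u(2T))u(2T),\ \beta(u(T)),\ \xi_-(2T)\big).$$
For large $R$, each component has opposite signs on the corresponding pair of faces:

* If $\tau=\tau_\pm$, then $u$ is constant, and $\mp I'(\tau_\pm U)U>0$.
* By (D1), every centre of $u(T)$ is within $1+T/\delta$ of $y$. So (D2) gives $\pm\beta_j(u(T))>0$ when $y_j=\pm R$.
* If $\zeta_j=\pm R$, then (S1) gives $\xi_{-,j}(t)=\pm R\exp(2t)$.

By the Poincaré–Miranda theorem, the map has a zero. Consider the corresponding trajectory.

The function $u(2T)$ is nonzero and satisfies $I'(u(2T))u(2T)=0$, so $I(u(2T))\ge m_0$. By forward invariance, $\psi=1$ along the trajectory throughout $[0,2T]$.

Since $\xi_+(0)=0$ and $\xi_-(2T)=0$, property (S1) gives $J(0)\le C$ and $J(2T)\ge-C$, with $C$ independent of $T$. Hence there are times $t_1\in[0,T]$ and $t_2\in[T,2T]$ at which $-\dot J\le2C/T$.

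**Step 4: the contradiction.** Let $T\to\infty$ along a sequence. By (20), $\partial_\xi S\to0$ at the times $t_1$ and $t_2$. So $\xi(t_i)$ is bounded, and along a subsequence $(M(u(t_i)),\xi(t_i))$ converges to a point of $\Sigma$. Eventually $\chi=1$ at these times, and (20) gives $\mathcal G\to0$ there.

Since $\mathcal G$ has no zero, Lemma 5 shows that the centres of $u(t_i)$ tend to infinity. By Lemma 5 and (D3), along a further subsequence both $J(t_1)$ and $J(t_2)$ converge to elements of $\mathcal C$. Therefore (S3) gives
$$J(t_1)-J(t_2)\le c_*\delta/4+o(1). \tag{22}$$

On the other hand, $\|u(T)-U_{y^*}\|\le2\delta$ for some $y^*$. Since $\beta(u(T))=0$, property (D2) gives $y^*\in[-1,1]^N$. This $y^*$ is a centre of every function in the ball of radius $\delta$ about $u(T)$.

The centres of $u(t_2)$ tend to infinity, so for large $T$ the trajectory leaves that ball between the times $T$ and $t_2$. Inside the ball, (19) and (20) give $-\dot J\ge\frac12c_*\|\dot u\|$. Thus
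$$J(t_1)-J(t_2)\ge J(T)-J(t_2)\ge c_*\delta/2,$$
contradicting (22). This proves Proposition 1, and with it Theorems A and B. ∎
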